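\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}

\newcommand\GreenJ{\mathcal{J}}
\newcommand\OrdJ{\mathrel{\leq_\mathcal{J}}}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\Sys{\mathcal{S}}
\newcommand\K{\mathcal{K}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\yield}{yield}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Bounded rank forces sublinear factor rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the factor rank (or Barvinok rank) of a tropical matrix can
exceed its tropical rank. We prove that a matrix with $m$ rows and tropical
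rank at most $r$ has factor rank $O(m^{1-\varepsilon})$, where $\varepsilon>0$
and the implied constant depend only on $r$. For square matrices with
boundedly many distinct entries we find the exact exponent, which is
$1-1/(r-1)$. We also prove that a non-negative real matrix with $m$ rows and
bounded rank has non-negative rank $o(m)$, so that polytopes of fixed
dimension have sublinear extension complexity. These results answer both
parts of a question of Shitov.
\end{abstract}

\maketitle

\section{Introduction}

The rank of a matrix over a field is both the size of its largest
non-singular minor and the least inner dimension of a factorisation. Over
the tropical semiring these two numbers, the \emph{tropical rank} and the
\emph{factor rank}, part company \cite{AGG,DSS}. The first measures the
dimension of the column space. The second is the least number of generators
of a convex set containing that space. Johnson and Kambites \cite{JK} proposed
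Green's $\GreenJ$-class as a common refinement of such notions, and observed
that both of these ranks respect the $\GreenJ$-order. Factor rank is the
largest suitably normalised function which does so (see
Section~\ref{sec_J}). Thus the basic quantitative problem in comparing the
ranks of a tropical matrix is to decide how large the factor rank can be when
the tropical rank is small.

There is no bound in terms of the tropical rank alone. Develin, Santos and
Sturmfels \cite{DSS} describe $m\times m$ matrices of tropical rank $2$ whose
factor rank grows logarithmically. Kim and Roush \cite{KR} used projective
planes to obtain tropical rank $3$ and factor rank of order at least
$\sqrt m$, and Shitov \cite{ShSep} obtained factor rank $m-o(m)$ with tropical
rank $m^{1/2+o(1)}$. (The last two results bound the Kapranov rank, which is at
most the factor rank.) In the other direction, it was not known whether the
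trivial upper bound $m$ can be improved at all. Shitov
\cite[Question~4]{ShSep} asked whether, for fixed $r$ and every $m\geq r$, some
matrix with $m$ rows and tropical rank $r$ has factor rank $m$. The answer is
negative for $r\leq2$ \cite{ShTwo}, and he recorded that the problem is open
already for $r=3$.

The second half of his question asks the same about non-negative real
matrices of ordinary rank $r$, with factorisations taken over the semiring
$\R_{\geq0}$; see also Hrube\v{s} \cite[Question~1]{Hr}. Here the answer is
negative for $r\leq3$ \cite{PP,ShUp}, and indeed there is then a sublinear
bound \cite{ShPoly}. The cases $r\geq4$ were left open. Kwan, Sauermann and
Zhao \cite{KSZ} obtained sublinear bounds for the matrices arising from random
polytopes of fixed dimension, and showed that the non-negative rank can be
$m^{1-o(1)}$ when the rank is $m^{o(1)}$.

In the present paper we answer both halves negatively for every $r$. Our main
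result (Theorem~\ref{main}) is that a tropical matrix with $m$ rows, any number
of columns and tropical rank at most $r$ has factor rank at most
$$C(r)\,m^{1-\varepsilon(r)},\qquad \varepsilon(r)>0.$$
The constant $\varepsilon(r)$ given by the proof is effective but very small.
When the number of distinct entries is bounded, or even $m^{o(1)}$, we obtain
the exact exponent: the largest factor rank of such an $m\times m$ matrix is
$$m^{1-\frac1{r-1}+o(1)}$$
(Theorem~\ref{few} and Example~\ref{proj}). Finally, we show that a non-negative
matrix with $m$ rows and bounded rank has non-negative rank $o(m)$
(Theorem~\ref{nonneg}).

To prove the main theorem we build rank one matrices lying below a given
matrix, one row at a time, so that they agree with it in many positions. The
only obstruction to adding a row is a single inequality between four entries.
We show that if this obstruction is common, then there is a large submatrix
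with smaller fooling sets on one side of the diagonal. Since bounded tropical
rank bounds the size of fooling sets, this can happen only boundedly often.

\section{Preliminaries}\label{sec_prelim}

Let $\T=\R\cup\{-\infty\}$, with maximum as addition and $+$ as multiplication.
Juxtaposition of matrices over $\T$ denotes the tropical product; all
arithmetic with scalars is written in ordinary notation. A square matrix $B$ is
\emph{non-singular} if the maximum of $\sum_a B_{a,\sigma(a)}$ over
permutations $\sigma$ is finite and attained only once. The \emph{tropical
rank} $\trop(A)$ is the largest size of a non-singular submatrix of $A$. The
\emph{factor rank} $\fac(A)$ is the least number of matrices of the form
$(u_i+v_j)$ whose entrywise maximum is $A$. Both are unchanged by transposition
and by adding real constants to rows or columns.

We need two known facts about tropical rank. The first is
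\cite[Theorem~9.4]{AGG}. The second is the theorem of Guterman and Shitov
\cite{GS} that Gondran--Minoux rank is at most the square of tropical rank.

\begin{theorem}{\rm (Known properties of tropical rank.)}\label{known}
\begin{itemize}
\item[(i)] For matrices over $\T$ of compatible sizes, $\trop(PAQ)\leq\trop(A)$.
\item[(ii)] Let $A$ be a real matrix with $\trop(A)\leq r$. Any set of $r^2+1$
columns has disjoint non-empty subsets $\Sigma,\Sigma'$ such that, for some real
numbers $\lambda_j$ and every row $k$,
$$\max_{j\in\Sigma}(\lambda_j+A_{kj})=\max_{j\in\Sigma'}(\lambda_j+A_{kj}).$$
\end{itemize}
\end{theorem}

A family of sets \emph{shatters} a set $Y$ if every subset of $Y$ is its
intersection with a member of the family. The \emph{VC-dimension} of the family
is the largest size of a shattered set. Part (i) below combines the
Sauer--Shelah lemma with Assouad's bound for the dual family, and part (ii) is
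due to Haussler and Welzl; see \cite[Chapter~10]{Mat}.

\begin{theorem}{\rm (Known properties of VC-dimension.)}\label{vc}
Consider a family of subsets of a finite set $X$, with VC-dimension at most $v$.
\begin{itemize}
\item[(i)] The points of $X$ exhibit at most $(N+1)^{2^{v+1}}$ patterns of
membership in any $N$ sets from the family.
\item[(ii)] If some probability measure on $X$ gives every set in the family
measure at least $p>0$, then some set of $O((v+1)p^{-1}\log(2/p))$ points meets
them all.
\end{itemize}
\end{theorem}

The next lemma lets us work with real matrices. The same multiplication is
used to remove infinite entries in \cite{ShSep}.

\begin{lemma}\label{finite}
For every matrix $A$ over $\T$ with a finite entry, there is a real matrix $A'$
of the same size with $\trop(A')\leq\trop(A)$ and $\fac(A')\geq\fac(A)$.
\end{lemma}

\begin{proof}
Suppose the finite entries lie in $[-K,K]$, and let $M>4K$. Put $A'=PAQ$, where
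$P$ and $Q$ have $0$ on the diagonal and $-M$ elsewhere. Then $A'$ is real and
$\trop(A')\leq\trop(A)$. Moreover $A'$ agrees with $A$ where $A$ is finite, and
its other entries are at most $K-M$.

Let $(u_i+v_j)$ be a term in a factorisation of $A'$, and let $X$ be the set of
positions at which it equals a finite entry of $A$. If $(i,j),(k,z)\in X$ then
$$A'_{iz}+A'_{kj}\geq A_{ij}+A_{kz}\geq-2K>2K-M,$$
so $A_{iz}$ and $A_{kj}$ are finite. Hence, replacing $u_i$ and $v_j$ by
$-\infty$ for the rows and columns which miss $X$, we obtain a term which lies
below $A$ and agrees with it on $X$. The modified terms have maximum $A$.
\end{proof}

Let $A$ be a real matrix. A real vector $u$ indexed by the rows \emph{covers}
the position $(i,j)$ if
$$A_{ij}-u_i\leq A_{kj}-u_k\quad\text{for every row }k.$$
If $v_j=\min_k(A_{kj}-u_k)$, then $(u_i+v_j)$ lies below $A$ and agrees with it
at the covered positions. So if $N$ vectors between them cover every position,
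then $\fac(A)\leq N$.

\section{Fooling sets are bounded}

Two positions $(i,j)$ and $(k,z)$ of a real matrix $A$ \emph{cross} if
$$A_{ij}+A_{kz}>A_{iz}+A_{kj}.$$
Crossing positions lie in different rows and different columns, and no vector
covers both. Crossing is unaffected by adding constants to rows or columns. By
analogy with communication complexity \cite{KN}, a set of pairwise crossing
positions is called a \emph{fooling set}.

\begin{proposition}\label{fool}
For every $r$ there is an $s$ such that no real matrix of tropical rank at most
$r$ has a fooling set of more than $s$ positions.
\end{proposition}

\begin{proof}
After adding constants to rows, a fooling set is the diagonal of a submatrix
$B$ with $B_{aa}=0$ and $B_{ab}+B_{ba}<0$ for $a\neq b$. We show that if $B$ is
large then it has a non-singular submatrix of size $r+1$.

Colour each quadruple $a<b<c<d$ by the sign of $B_{ac}+B_{bd}-B_{ad}-B_{bc}$,
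together with the corresponding sign for $B^T$. By Ramsey's theorem we may
assume that the indices are $0,\dots,3r+4$ and that all quadruples have the
same colour. Suppose the first sign is non-zero, and take the first $r+1$ rows
and the last $r+1$ columns. By exchanging pairs, we see that the only optimal
bijection between these is the order-preserving one if the sign is positive,
and the order-reversing one if it is negative. The second sign is treated in
the same way.

So suppose both signs are zero. Using the quadruples $0<a<b<3r+4$ we may write
$$B_{ab}=\alpha_a+\beta_b,\qquad B_{ba}=\gamma_b+\delta_a
\qquad(1\leq a<b\leq3r+3).$$
Suppose that $r+2$ of these indices satisfy $\alpha_a+\beta_a>0$, and on them
put $C_{ab}=B_{ab}-\alpha_a-\beta_b$. This is zero for $a<b$ and negative for
$a=b$. It is also negative for $a>b$, since then
$C_{ab}=B_{ab}+B_{ba}+C_{aa}+C_{bb}$. Deleting the last row and first column of
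$C$ leaves a matrix which is zero on and above the diagonal and negative below
it, and hence is non-singular. A dual argument applies if $r+2$ indices satisfy
$\gamma_a+\delta_a>0$.

Otherwise, there are $r+1$ indices satisfying both $\alpha_a+\beta_a\leq0$ and
$\gamma_a+\delta_a\leq0$. Among these we have $B_{ab}+B_{bc}\leq B_{ac}$
whenever $b$ lies between $a$ and $c$. Thus any cycle of length at least two
can be shortened, without decreasing its weight, to an alternating cycle
$a_1<b_1>a_2<\dots<b_t>a_1$. This has weight
$$\sum_h(\alpha_{a_h}+\beta_{b_h}+\gamma_{b_h}+\delta_{a_h})
=\sum_h(B_{a_hb_h}+B_{b_ha_h})<0.$$
So the identity is the only optimal permutation of these $r+1$ indices.
\end{proof}

\section{Covering many positions at once}\label{sec_systems}

In this section we show that when fooling sets are bounded, one vector can
cover the equivalent of polynomially many whole rows.

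A \emph{system} $\Sys$ consists of a real matrix $A$ with a finite, non-empty,
totally ordered set $I$ of rows, a partition of its columns into non-empty
finite sets $C_i$ ($i\in I$), and a probability measure $\mu_i$ on each $C_i$.
We write $|\Sys|=|I|$, and $\iota(j)=i$ for $j\in C_i$. A position $(i,j)$ is
\emph{upper} if $i\leq\iota(j)$ and \emph{lower} if $i>\iota(j)$. It is
\emph{marked} if $i=\iota(j)$, so marked positions are upper. We define
$$\yield(\Sys)=\max_{u\in\R^I}\ \sum_{i\in I}
\mu_i\{j\in C_i: u\text{ covers }(i,j)\}.$$
Taking one coordinate of $u$ very large shows that $\yield(\Sys)\geq1$.

A \emph{subsystem} $\Sys'$ is obtained by choosing rows $I'\subseteq I$ and
sets $C_i'\subseteq C_i$ of positive measure for $i\in I'$, and conditioning
the measures. It has \emph{density} $\delta$ if $\mu_i(C_i')\geq\delta$ for all
$i\in I'$. In that case
\begin{equation}\label{sub}
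\yield(\Sys)\geq\delta\yield(\Sys'),
\end{equation}
because a vector on $I'$ may be extended to $I$ by very negative values.

A class of systems is \emph{productive} if there are $c,\varepsilon>0$ such that
all its members satisfy $\yield(\Sys)\geq c|\Sys|^\varepsilon$. It suffices to
check this for sufficiently large $|\Sys|$, and we may assume
$\varepsilon\leq1$.

We begin with a general method for proving that a class is productive. A
\emph{triple} of a system is $(k,j,z)$, where $k$ is a row, $j$ and $z$ are
columns, and $\iota(j)\notin\{k,\iota(z)\}$. Suppose that certain triples are
declared \emph{bad}, and put
$$B(k,i,z)=\{j\in C_i:(k,j,z)\text{ is a bad triple}\}.$$
The bad triples are \emph{nested} if, for all rows $k,i,i'$, the sets $B(k,i,z)$
with $z\in C_{i'}$ are totally ordered by inclusion. A subsystem is \emph{clean}
if it contains no bad triple. It is \emph{uniform} if there is a position
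$(k,z)$ of the original system such that $(k,j,z)$ is a bad triple for every
column $j$ of the subsystem.

\begin{lemma}\label{dichotomy}
Suppose each system in a class is equipped with a nested set of bad triples. If
the clean subsystems of its members form a productive class, and so do the
uniform subsystems, then the class is productive.
\end{lemma}

\begin{proof}
Let $c$ and $\varepsilon\leq1$ serve for both kinds of subsystem. Take a member
$\Sys$ of the class with $m=|\Sys|$ large, and put $\delta=m^{-\varepsilon/6}$.

Suppose first that for some $(k,z)$, at least $\delta^2m$ rows $i$ satisfy
$\mu_i(B(k,i,z))\geq\delta$. These rows and sets form a uniform subsystem of
density $\delta$, so by \eqref{sub},
$$\yield(\Sys)\geq\delta c(\delta^2m)^\varepsilon\geq c\,m^{\varepsilon/2}.$$

Now suppose there is no such $(k,z)$. For rows $k,i,i'$ let
$$Z(k,i,i')=\{z\in C_{i'}:\mu_i(B(k,i,z))\geq\delta\},$$
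and call $(k,i,i')$ \emph{heavy} if $\mu_{i'}(Z(k,i,i'))\geq\delta$. For fixed $k$
and $i'$ we have $\sum_i\mu_{i'}(Z(k,i,i'))<\delta^2m$, so fewer than $\delta m$
choices of $i$ are heavy. Notice that $Z(k,i,i')$ is empty if $i\in\{k,i'\}$.

Choose $t=\lfloor\delta^{-1/3}/2\rfloor$ rows independently and uniformly at
random. The probability that two coincide is at most $t^2/m\leq1/4$. The
probability that $(k,i,i')$ is heavy for some chosen rows, allowing $k=i'$, is at
most $t^3\delta\leq1/8$. Fix a choice for which neither happens.

For all chosen rows $k,i,i'$, delete $Z(k,i,i')$ from $C_{i'}$, and delete from
$C_i$ the union of the sets $B(k,i,z)$ with $z\in C_{i'}\setminus Z(k,i,i')$. Each
deletion has measure less than $\delta$; for the second this follows from
nestedness. So each $C_i$ loses measure at most $2t^2\delta\leq1/2$. What remains
is a clean subsystem with $t$ rows and density $1/2$. Hence
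$\yield(\Sys)\geq ct^\varepsilon/2$, which is at least a fixed positive power of
$m$.
\end{proof}

The next lemma identifies the obstruction to covering every marked position.

\begin{lemma}\label{extend}
Suppose no marked position $(i,j)$ of $\Sys$ crosses a position $(k,z)$ with
$k<i$ and $\iota(z)<i$. Then $\yield(\Sys)=|\Sys|$.
\end{lemma}

\begin{proof}
We choose the coordinates of $u$ in order, the first arbitrarily. Suppose that
$u$ is defined on the rows before $i$, and covers all marked positions of the
subsystem on those rows. For $\iota(z)<i$ put $v_z=A_{\iota(z),z}-u_{\iota(z)}$, so
that $u_k+v_z\leq A_{kz}$ for $k<i$. To continue we need
$$A_{ij}-A_{kj}+u_k\ \leq\ u_i\ \leq\ A_{iz}-v_z$$
for all $j\in C_i$, all $k<i$ and all $z$ with $\iota(z)<i$. Such a $u_i$ exists,
since by hypothesis
\[A_{ij}-A_{kj}+u_k+v_z\leq A_{ij}-A_{kj}+A_{kz}\leq A_{iz}.\qedhere\]
\end{proof}

Let $\K(p,q)$ be the class of systems in which every fooling set of upper
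positions has size at most $p$, and every fooling set of lower positions has
size at most $q$. It is closed under taking subsystems.

\begin{theorem}\label{productive}
For all $p,q\geq0$, the class $\K(p,q)$ is productive.
\end{theorem}

\begin{proof}
We use induction on $p+q$. If $p=0$ or $q=0$ then no member has more than one
row. So suppose $p,q\geq1$, and that
$$\K^-=\K(p-1,q)\cup\K(p,q-1)$$
is productive.

In a member of $\K(p,q)$, declare $(k,j,z)$ bad if $k$ and $\iota(z)$ both precede
$i=\iota(j)$, and $(k,z)$ crosses $(i,j)$. The crossing condition says that
$A_{ij}-A_{kj}>A_{iz}-A_{kz}$, so the bad triples are nested. The clean subsystems
are productive by Lemma~\ref{extend}. By Lemma~\ref{dichotomy} it remains to deal
with the uniform subsystems.

These are all \emph{anchored}, in the following sense. An anchored system is a
subsystem $\Sys$ of some $\Sys^+\in\K(p,q)$, together with a position $(k,z)$ of
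$\Sys^+$, such that $k$ and $\iota(z)$ precede all rows of $\Sys$, and $(k,z)$
crosses all marked positions of $\Sys$. Subsystems of $\Sys$ are anchored by the
same data. Adding constants to the rows and columns of $\Sys^+$, which changes
neither crossings nor yields, we may assume that row $k$ and column $z$ are zero.
Call a position of $\Sys$ \emph{high} if its entry is positive, and \emph{low}
otherwise. The high positions are exactly those which cross $(k,z)$, so all marked
positions are high.

We prove by induction on $t$ that the anchored systems with no fooling set of
more than $t$ high positions form a productive class. The case $t=p+q$ will
complete the proof. For $t=0$ the class is empty, so let $t\geq1$.

We apply Lemma~\ref{dichotomy} again. This time declare $(k',j,z')$ bad if
$(k',j)$ and $(\iota(j),z')$ are low, while $(k',z')$ is high. For fixed $k'$ and
$i$, each set $B(k',i,z')$ is either empty or equal to
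$\{j\in C_i:(k',j)\text{ is low}\}$, so these triples are nested. In a uniform
subsystem, every high position $(i,j)$ satisfies
$$A_{k'j}+A_{iz'}\leq0<A_{k'z'}+A_{ij},$$
and so crosses the high position $(k',z')$. Thus the uniform subsystems are
productive, by the case $t-1$.

Consider, then, a clean subsystem with a large number $m$ of rows. Write
$i\prec i'$ if $(i,j)$ is low for some $j\in C_{i'}$. Since marked positions are
high, this relation is irreflexive, and the absence of bad triples gives
\begin{equation}\label{trans}
\text{if $i\prec i'$ and $(i',z')$ is low, then $(i,z')$ is low.}
\end{equation}
Hence $\prec$ is a strict partial order. There is a set $I'$ of at least
$m^{1/3}$ rows which is an antichain for $\prec$, a chain on which $\prec$
reverses $<$, or a chain on which $\prec$ agrees with $<$. Indeed, label each row by
the lengths of the longest chains of the two kinds ending there, as in the
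Erd\H{o}s--Szekeres argument. Rows with equal labels are incomparable, and if
both kinds of chain are shorter than $m^{1/3}$ then there are at most $m^{2/3}$
labels.

Restrict to $I'$, and let $i_0<i_1$ be its first two rows. There are three cases
to consider.
\begin{itemize}
\item[(a)] Suppose $I'$ is an antichain. Then every position is high, so $(k,z)$
may be added to any fooling set. The system lies in $\K(p-1,q)$ if $(k,z)$ is
upper, and in $\K(p,q-1)$ if it is lower.

\item[(b)] Suppose $\prec$ reverses $<$. Then every upper position is high. Choose
$z_0\in C_{i_0}$ with $(i_1,z_0)$ low. By \eqref{trans}, $(i,z_0)$ is low for all
$i>i_0$. Delete $i_0$. Every remaining upper position $(i,j)$ has
$A_{iz_0}\leq0<A_{ij}$, and row $k$ is zero, so $(i,j)$ crosses $(k,z_0)$. Since
$(k,z_0)$ is upper, the remaining system lies in $\K(p-1,q)$.

\item[(c)] Suppose $\prec$ agrees with $<$. Then every lower position is high. For
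$i>i_0$ let $L_i=\{j\in C_i:(i_0,j)\text{ is low}\}$.

If at least half of these rows have $\mu_i(L_i)\geq1/2$, keep those rows and the
sets $L_i$. Every remaining lower position $(i,j)$ has $A_{i_0j}\leq0<A_{ij}$, and
column $z$ is zero, so $(i,j)$ crosses $(i_0,z)$. Since $(i_0,z)$ is lower, the
remaining system lies in $\K(p,q-1)$.

Otherwise, keep the rows with $\mu_i(L_i)<1/2$ and the sets $C_i\setminus L_i$. By
\eqref{trans} no low position remains, and we conclude as in (a).
\end{itemize}
In each case we have found a subsystem in $\K^-$ with density $1/2$ and at least
$(m^{1/3}-1)/2$ rows. By \eqref{sub}, the clean subsystems are productive. This
completes both inductions.
\end{proof}

\section{Factor rank is polynomially sublinear}

We now pass from one good vector to a small family of vectors covering every
position. The following lemma makes the size of the family independent of the
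number of columns.

\begin{lemma}\label{halfspaces}
Let $A$ be a real matrix with $\trop(A)\leq r$. The sets of columns
$$H(k,l,c)=\{j:A_{kj}-A_{lj}\leq c\},$$
for rows $k,l$ and $c\in\R$, form a family of VC-dimension at most $r^2$.
\end{lemma}

\begin{proof}
Suppose $r^2+1$ columns are shattered. Take $\Sigma$ and $\Sigma'$ as in
Theorem~\ref{known}(ii), and let $x$ be the common value of the two tropical
combinations. Some $H(k,l,c)$ contains $\Sigma$ and misses $\Sigma'$. The first
expression for $x$ then gives $x_k-x_l\leq c$, and the second gives $x_k-x_l>c$.
\end{proof}

\begin{theorem}{\rm (Sublinearity of factor rank.)}\label{main}
For every $r$ there are $C,\varepsilon>0$ such that every $m\times n$ matrix $A$
over $\T$ with $\trop(A)\leq r$ satisfies
$$\fac(A)\leq C\min(m,n)^{1-\varepsilon}.$$
\end{theorem}

\begin{proof}
We may assume that $2\leq m\leq n$ and, by Lemma~\ref{finite}, that $A$ is real.
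Take $s$ from Proposition~\ref{fool}, and let $c$ and $\varepsilon_0\leq1$ be
constants of productivity for $\K(s,s)$. Put
$$h=1+\tfrac12+\dots+\tfrac1m,\qquad p=c\,m^{\varepsilon_0-1}/h.$$

We claim that, for every probability measure on the positions of $A$, some vector
covers a set of measure at least $p$. List the rows in decreasing order of
measure. For some $t$ the $t$th row has measure at least $1/(th)$, since otherwise
the total would be less than $1$. Form a system on the first $t$ rows, in which
$C_i$ is a separate copy of the set of all columns, and $\mu_i$ is the measure
conditioned on row $i$. Repeating columns creates no larger fooling sets, so this
system lies in $\K(s,s)$. Take a vector attaining its yield and extend it by very
negative values. It covers measure at least $ct^{\varepsilon_0}/(th)\geq p$, as
claimed.

Let $U$ be a finite set of vectors, containing one for each set of positions
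which can be covered. For each position let $R_{ij}$ be the set of $u\in U$
covering it. By the claim and the minimax theorem, some probability measure on $U$
gives every $R_{ij}$ measure at least $p$.

Suppose the sets $R_{ij}$ shatter a set of $d$ vectors. Which of these vectors
cover $(i,j)$ is determined by $i$ and by the membership of $j$ in the $dm^2$ sets
$H(k,l,u_k-u_l)$ which they define. By Lemma~\ref{halfspaces} and
Theorem~\ref{vc}(i),
$$2^d\leq m(dm^2+1)^{2^{r^2+1}},$$
so $d=O(\log m)$, with a constant depending only on $r$. Now Theorem~\ref{vc}(ii)
gives $O(m^{1-\varepsilon_0}\log^3m)$ vectors which between them cover every
position. The result follows with $\varepsilon=\varepsilon_0/2$.
\end{proof}

The tropical rank of a real matrix is the topological dimension of its tropical
column space \cite{DSS}, and the vectors constructed above are real. So the
theorem has the following geometric form.

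\begin{corollary}
Every finitely generated tropical convex set of dimension at most $r$ in $\R^m$
is contained in one with at most $Cm^{1-\varepsilon}$ generators.
\end{corollary}

\section{The exact exponent for matrices with few entries}

When there are few distinct entries, a more economical induction gives the best
possible exponent.

\begin{theorem}\label{few}
Let $r\geq2$, and let $A$ be an $m\times n$ matrix over $\T$ with $\trop(A)\leq r$
and at most $W$ distinct finite entries. Then
$$\fac(A)\leq9(r-1)W^3\,m^{1-\frac1{r-1}}\ln(3mn).$$
\end{theorem}

\begin{proof}
Put $L=3\ln(3mn)$ and fix a finite value $\theta$ occurring in $A$. In this proof
a position is \emph{high} if its entry is at least $\theta$, and \emph{low}
otherwise. A \emph{block} is a product of a set of rows and a set of columns which
contains only high positions. The matrix equal to $\theta$ on a block and
$-\infty$ elsewhere has factor rank one and lies below $A$. Since there are at most
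$W$ choices for $\theta$, it suffices to cover the high positions by
$3(r-1)W^2Lm^{1-1/(r-1)}$ blocks. We make two observations.

The first is a standard random covering argument. \emph{If each column of a
submatrix has fewer than $D$ low positions, where $D$ is a positive integer, then
its high positions can be covered by at most $DL$ blocks.} Indeed, choose each row
independently with probability $1/D$, and take all columns which are high on the
chosen rows. This block contains a given high position with probability at least
$D^{-1}(1-1/D)^{D-1}\geq1/(eD)$. Since $\lfloor DL\rfloor>eD\ln(mn)$, that many
independent trials succeed with positive probability.

For the second, define a \emph{staircase} of length $t$ to be a sequence of high
positions $(k_1,z_1),\dots,(k_t,z_t)$ such that $(k_a,z_b)$ is low for $a>b$, and
$A_{k_az_b}\leq A_{k_az_a}$ for $a<b$. In the submatrix it determines, each row
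attains its maximum on the diagonal and does not attain it to the left of the
diagonal. This submatrix is non-singular, so $t\leq r$. In a submatrix whose
largest entry is high, call a column \emph{leading} if it contains that entry.
Then:
\begin{itemize}
\item[$(*)$] If a submatrix has no staircase longer than $t$, then the rows which
are low in a given leading column contain no staircase longer than $t-1$.
\end{itemize}
This is because the position of the largest entry in that column can be prefixed
to any such staircase.

Suppose a submatrix has no staircase longer than $1$. Discard its rows with no
high position. By $(*)$ the leading columns are high in all remaining rows. Delete
those columns and repeat. The largest entry decreases each time, so columns are
deleted at most $W$ times. The stage at which a row is discarded determines its
pattern of high and low positions. So the rows have at most $W+1$ distinct
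patterns.

We now prove, for $t\geq2$, that the high positions of a submatrix with $h$ rows
and no staircase longer than $t$ can be covered by at most
$$K_t\,h^{1-1/(t-1)}\quad\text{blocks, where}\quad K_t=3(t-1)W^2L.$$

Let $t=2$. By $(*)$ and the previous paragraph, the rows which are low in a given
leading column have at most $W+1$ patterns. Treating rows with the same pattern as
one, we cover the high positions of the leading columns by at most $(W+2)L$
blocks. Delete those columns and repeat. This uses at most $W(W+2)L\leq K_2$
blocks.

Let $t\geq3$, put $D=\lceil h^{1-1/(t-1)}\rceil$, and repeat the following step
while a high position remains. If some leading column has at least $D$ low
positions, take $D$ of the corresponding rows. Cover their high positions using
$(*)$ and induction, and delete them. Otherwise, cover the high positions of all
leading columns by at most $DL$ blocks, and delete those columns. The first
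alternative occurs at most $h/D$ times and the second at most $W$ times. The number
of blocks is therefore at most
$$\frac hD K_{t-1}D^{1-\frac1{t-2}}+WDL
\leq(K_{t-1}+2WL)\,h^{1-\frac1{t-1}}\leq K_t\,h^{1-\frac1{t-1}}.$$
Taking $t=r$ completes the proof.
\end{proof}

For $r=2$ the exponent is $0$. For larger $r$ it is attained by finite projective
spaces; the estimate used below is the standard eigenvalue bound for designs
\cite{Hae}.

\begin{example}\label{proj} (The exponent is best possible.)

Let $r\geq3$ and let $q$ be a prime power. The projective space of
$\mathbb{F}_q^r$ has $N=(q^r-1)/(q-1)$ points and $N$ hyperplanes, and each
hyperplane has $d=(q^{r-1}-1)/(q-1)$ points. Index the rows of $A$ by points and its
columns by hyperplanes. Put $-\infty$ at incident pairs and $0$ elsewhere.

In a non-singular submatrix exactly one permutation avoids $-\infty$, so the
corresponding minor of the matrix of scalar products over $\mathbb{F}_q$ is
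non-zero. Hence $\trop(A)\leq r$.

Each term in a factorisation of $A$ is finite on a set $S\times T$ containing no
incident pair. Let $H$ be the ordinary incidence matrix. Then $HH^T$ is
$q^{r-2}$ times the identity plus a constant matrix, so all singular values of $H$
other than $d$ equal $q^{(r-2)/2}$. Therefore
$$0=1_S^TH1_T\geq\frac{d|S||T|}N-q^{(r-2)/2}\sqrt{|S||T|},$$
giving $|S||T|\leq q^{r-2}N^2/d^2$. There are $Nq^{r-1}$ finite entries, and
$N=qd+1$, so
$$\fac(A)\geq qd^2/N\geq q^{r-2}/2.$$

Given $m\geq2^r$, let $q$ be the largest power of $2$ with $2q^{r-1}\leq m$. Then
$N\leq m$, and repeating rows and columns gives an $m\times m$ matrix with tropical
rank at most $r$ and factor rank at least $2^{-r-1}m^{1-1/(r-1)}$. The construction
in Lemma~\ref{finite} gives a real matrix with the same properties and only two
distinct entries.
\end{example}

\section{The non-negative case}

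In this section all products are the ordinary ones. The \emph{non-negative rank}
of a non-negative real matrix is its factor rank over $\R_{\geq0}$, that is, the
least number of non-negative vectors whose non-negative span contains its columns.
If the matrix has ordinary rank at most $r$, we may regard its rows as vectors
$x\in\R^r$, its columns as linear functionals $y$, and its entries as the values
$y(x)$.

We shall find a set of rows on which every functional behaves like a tropical
polynomial, and factorise that part of the matrix cheaply. The plan of extracting
a special set of rows by Ramsey theory comes from Shitov's work on polygons
\cite{ShPoly}. Subtracting rank one matrices to clear the troublesome entries is a
device used there and in \cite{KSZ}. The first lemma is essentially due to P\'or
\cite{Por}; we include a short proof.

\begin{lemma}\label{stretch}
Given positive integers $r$, $N$ and $K$, every sufficiently long sequence in
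$\R^r$ has a subsequence $x_1,\dots,x_N$ with the following property. It lies in a
subspace whose dual has a basis $f_1,\dots,f_d$ (possibly empty) such that all
$f_a(x_i)$ are positive, and each ratio $f_{a+1}/f_a$ increases by a factor of at
least $K$ from each $x_i$ to the next.
\end{lemma}

\begin{proof}
By Ramsey's theorem we may assume that the determinants $[\,\cdot\,]$ of all
increasing $r$-tuples have the same sign. If it is zero, then the sequence lies in
a proper subspace and we use induction on $r$. So we may assume it is positive.

For $1\leq a<r$, write an increasing $(r+2)$-tuple as $U,p,b,c,q,V$, where $U$ has
$a-1$ terms. Put $(xy)=[U,x,y,V]$ and
$$\chi_a=\frac{(pc)(bq)}{(pb)(cq)}.$$
By Ramsey's theorem we may assume that, for each $a$, either $\chi_a\geq K$ always
or $\chi_a<K$ always. We rule out the latter. Fix $U$ at the start of the sequence
and $V$ at the end. Modulo their span, the other vectors lie in an open half-plane.
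After positive rescaling, which does not affect $\chi_a$, we therefore have
$(xy)=t_y-t_x$ for an increasing sequence of real numbers $t_x$. Then
$$\chi_a=1+\frac{(t_q-t_p)(t_c-t_b)}{(t_b-t_p)(t_q-t_c)}
\geq\frac{t_c-t_b}{\min(t_b-t_p,\ t_q-t_c)}.$$
Among $2K+4$ terms, the smallest gap between consecutive terms has at least $K+1$
further terms on one side. Using it as one of the outer gaps gives $\chi_a\geq K$.

Now let $p_1,\dots,p_{r-1}$ be the first $r-1$ terms and $q_2,\dots,q_r$ the last
$r-1$. Put
$$f_a(x)=[p_1,\dots,p_{a-1},x,q_{a+1},\dots,q_r].$$
These functionals are positive on the remaining terms. They are independent, since
$f_a(p_b)=0$ for $b<a$, while $f_a(p_a)>0$ for $a<r$. For remaining terms $b$ before
$c$, the quotient of $(f_{a+1}/f_a)(c)$ by $(f_{a+1}/f_a)(b)$ is a value of $\chi_a$.
\end{proof}

\begin{proposition}\label{cheap}
For every $r$ and every prime $p\geq r$ there is a constant $C$ with the following
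property. For every $L\geq1$, each non-negative matrix of rank at most $r$ with
sufficiently many rows (in terms of $r$, $p$ and $L$) has $p^2L$ rows which form a
matrix of non-negative rank at most $r^3pL+C$.
\end{proposition}

\begin{proof}
Put $\kappa=2r^2$, and apply Lemma~\ref{stretch} with $K=\kappa^2$ and
$N=p^2(L+2)$. Divide the subsequence into consecutive intervals
$$\lambda_s,\ x_{s,1},\dots,x_{s,L},\ \rho_s\qquad(1\leq s\leq p^2).$$
We shall factorise the rows $x_{s,\ell}$. Restrict the columns to the subspace given
by the lemma, and ignore those which become zero. For a functional
$y=\sum_ay_af_a$ put
$$\tau_a(x)=|y_a|f_a(x),\qquad\tau(x)=\max_a\tau_a(x).$$

The \emph{type} of a column records a weak sign for each $y_a$, and for each $s$ a
choice of indices $a_s$ and $b_s$ attaining the maximum at $\lambda_s$ and $\rho_s$
respectively. Since the ratios $f_{a+1}/f_a$ increase, we have
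$a_1\leq b_1\leq a_2\leq\cdots$. Call $s$ \emph{critical} if $a_s<b_s$; there are
fewer than $r$ critical intervals. Fix a type which occurs, and let $Y$ be the
polyhedral cone of all functionals satisfying the weak inequalities it records. The
number of types, and the number of generators needed for each $Y$, are bounded in
terms of $r$ and $p$.

Suppose $s$ is not critical, and let $a=a_s=b_s$ and $x=x_{s,\ell}$. For $y\in Y$ and
$c\neq a$ we have $\tau_c(x)\leq\tau_a(x)/K$, by comparison with $\lambda_s$ or
$\rho_s$. Since some non-zero column of this type has $y(x)\geq0$, the recorded sign
of $y_a$ is positive. Therefore
\begin{equation}\label{far}
y(x)\geq\tau(x)/2\quad\text{for all }y\in Y.
\end{equation}

Suppose instead that $s$ is critical. Write $a=a_s$, $b=b_s$ and $g=f_b/f_a$. For
$x=x_{s,\ell}$ and $y\in Y$ we have
\begin{equation}\label{near}
\tau(x)\leq\tau_a(x)\frac{g(x)}{g(\lambda_s)}\qquad\text{and}\qquad
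\tau(x)\leq\tau_b(x)\frac{g(\rho_s)}{g(x)}.
\end{equation}
Indeed, $\tau_c(x)\leq\tau_a(x)$ for $c<a$, and $\tau_c(x)\leq\tau_b(x)$ for $c>b$.
For $a\leq c\leq b$, both $f_c/f_a$ and $f_b/f_c$ grow no faster than $g$.

For each pair $a<b$ and each $\ell$, define positive weights on the rows
$x_s=x_{s,\ell}$ by
$$u_s=f_a(x_s)h_s,\qquad h_s=\prod_{t\leq s}\frac{\kappa\,g(x_t)}{g(\lambda_t)},
\qquad g=f_b/f_a.$$
These do not depend on the type. Every factor is at least $1$, and
$g(\lambda_t)\geq\kappa^2g(\rho_{t-1})\geq\kappa^2g(x_{t-1})$. Hence
$$\frac{h_{s'}}{h_s}\leq\frac{g(\lambda_s)}{\kappa\,g(x_s)}\quad(s'<s),\qquad
\frac{h_{s'}}{h_s}\leq\frac{g(x_{s'})}{\kappa\,g(\rho_s)}\quad(s'>s).$$
Combine these with the first and second inequalities of \eqref{near} respectively. If
$s$ is critical with $(a_s,b_s)=(a,b)$, we obtain
\begin{equation}\label{dominate}
\frac{u_{s'}}{u_s}\,\tau(x_s)\leq\frac{\tau(x_{s'})}\kappa
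\quad\text{for all $s'\neq s$ and $y\in Y$.}
\end{equation}

Identify the intervals with the points of $\mathbb{F}_p^2$, and consider the $rp$
lines in $r$ fixed directions. For each such line $R$, each pair $a<b$ and each
$\ell$, form the vector with entry $u_s$ in row $x_{s,\ell}$ for $s\in R$, and zero
elsewhere. This gives at most $r^3pL$ non-negative vectors.

For the given type, choose through each critical $s$ one of these lines $R_s$
containing no other critical point. From a column $y$ of this type subtract, for each
critical $s$ and each $\ell$, the vector associated to $(R_s,a_s,b_s,\ell)$ multiplied
by $y(x_{s,\ell})/u_s\geq0$. The remainder is a linear function of $y$, and vanishes in
all rows from critical intervals. In any other row $x$, it follows from \eqref{far},
\eqref{dominate} and $y(x_{s,\ell})\leq r\tau(x_{s,\ell})$ that the remainder is at
least
$$\tau(x)\Bigl(\frac12-\frac{r^2}\kappa\Bigr)=0$$
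for \emph{every} $y\in Y$. Thus the remainders of the generators of $Y$ are
non-negative vectors, and their non-negative span contains the remainders of all
columns of this type. Over all types, this requires a number of further vectors
bounded in terms of $r$ and $p$.
\end{proof}

\begin{theorem}{\rm (Sublinearity of non-negative rank.)}\label{nonneg}
For every $r$ and $\eta>0$ there is an $m_0$ such that every non-negative matrix with
$m\geq m_0$ rows and rank at most $r$ has non-negative rank at most $\eta m$.
\end{theorem}

\begin{proof}
Choose $p$ and then $L$ so large that $r^3pL+C\leq\eta p^2L/2$. By
Proposition~\ref{cheap} we may remove $p^2L$ rows at a time, at a cost of at most
$\eta/2$ per row, until a bounded number remain. Each of those costs at most $1$, and
non-negative rank is subadditive over a partition of the rows.
\end{proof}

The \emph{extension complexity} of a polytope is the least number of facets of a
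polytope projecting linearly onto it. By a theorem of Yannakakis \cite{Yan}, for a
polytope of dimension $d\geq1$ this equals the non-negative rank of its slack matrix,
which is indexed by vertices and facets and has rank $d+1$.

\begin{corollary}
For fixed $d$, every $d$-dimensional polytope with $m$ vertices, or with $m$ facets,
has extension complexity $o(m)$.
\end{corollary}

\section{Consequences for the $\GreenJ$-order}\label{sec_J}

In the monoid $M_m(\T)$ we have $A\OrdJ B$ exactly if $A=PBQ$ for some $P$ and $Q$.
Let $E_k$ be the idempotent with $0$ in the first $k$ diagonal positions and
$-\infty$ elsewhere. Then $A\OrdJ E_k$ if and only if $\fac(A)\leq k$. Following
\cite{JK}, a function $\rho:M_m(\T)\to\mathbb{N}_0$ \emph{respects the
$\GreenJ$-order} if $A\OrdJ B$ implies $\rho(A)\leq\rho(B)$. Call it
\emph{normalised} if $\rho(E_k)\leq k$ for all $k$. Factor rank has both properties,
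and every function with both properties is at most the factor rank. So
Theorem~\ref{main} controls all of them at once.

\begin{corollary}
Let $C$ and $\varepsilon$ be as in Theorem~\ref{main}. The matrices of tropical rank
at most $r$ in $M_m(\T)$ all lie in the principal ideal generated by one idempotent
$E_k$ with $k\leq Cm^{1-\varepsilon}$. On these matrices, every normalised function
respecting the $\GreenJ$-order is at most $Cm^{1-\varepsilon}$.
\end{corollary}

Two quantitative questions are left open. Example~\ref{proj} shows that
$\varepsilon\leq1/(r-1)$, and we do not know whether the exponent of
Theorem~\ref{few} is correct for matrices with arbitrarily many distinct entries. Nor
do we know whether the bound $o(m)$ in Theorem~\ref{nonneg} can be improved to
$O(m^{1-\varepsilon})$ for every fixed rank.

\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman. Linear independence over tropical
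semirings and beyond. \emph{Contemp. Math.} 495 (2009), 1--38.

\bibitem{DSS} M.~Develin, F.~Santos and B.~Sturmfels. On the rank of a tropical
matrix. In \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52, Cambridge
University Press, 2005, 213--242.

\bibitem{GS} A.~Guterman and Ya.~Shitov. Tropical patterns of matrices and the
Gondran--Minoux rank function. \emph{Linear Algebra Appl.} 437 (2012), 1793--1811.

\bibitem{Hae} W.~H.~Haemers. Interlacing eigenvalues and graphs. \emph{Linear Algebra
Appl.} 226--228 (1995), 593--616.

\bibitem{Hr} P.~Hrube\v{s}. On the nonnegative rank of distance matrices.
\emph{Inform. Process. Lett.} 112 (2012), 457--461.

\bibitem{JK} M.~Johnson and M.~Kambites. Green's $\GreenJ$-order and the rank of
tropical matrices. arXiv:1102.2707.

\bibitem{KR} K.~H.~Kim and F.~W.~Roush. Kapranov rank vs.\ tropical rank. \emph{Proc.
Amer. Math. Soc.} 134 (2006), 2487--2494.

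\bibitem{KN} E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge
University Press, 1997.

\bibitem{KSZ} M.~Kwan, L.~Sauermann and Y.~Zhao. Extension complexity of
low-dimensional polytopes. \emph{Trans. Amer. Math. Soc.} 375 (2022), 4209--4250.

\bibitem{Mat} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{PP} A.~Padrol and J.~Pfeifle. Polygons as sections of higher-dimensional
polytopes. \emph{Electron. J. Combin.} 22 (2015), P1.24.

\bibitem{Por} A.~P\'or. Universality of vector sequences and universality of Tverberg
partitions. arXiv:1805.07197.

\bibitem{ShUp} Ya.~Shitov. An upper bound for nonnegative rank. \emph{J. Combin.
Theory Ser. A} 122 (2014), 126--132.

\bibitem{ShPoly} Ya.~Shitov. Sublinear extensions of polygons. arXiv:1412.0728.

\bibitem{ShTwo} Ya.~Shitov. Tropical semimodules of dimension two. \emph{St.
Petersburg Math. J.} 26 (2015), 341--350.

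\bibitem{ShSep} Ya.~Shitov. A separation between tropical matrix ranks.
arXiv:1712.03071.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear
programs. \emph{J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
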